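\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjectureu}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cur}[1]{\mathcal{#1}}
\newcommand{\Gd}{\Gamma^\dagger}
\newcommand{\RdR}{\mathrm{R}_{\mathrm{dR}}}
\newcommand{\MdR}{\mathrm{M}_{\mathrm{dR}}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\perf}{\mathrm{perf}}

\title{Berthelot's conjecture and overconvergence along multisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

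\begin{document}

\begin{abstract}
Let $f:X\to S$ be a smooth and proper morphism of varieties over a perfect field, and $E$ a convergent $F$-isocrystal on $X$. We show that Ogus' push-forwards $\mathbf{R}^if_{\mathrm{conv}*}E$ are overconvergent as soon as $E$ is overconvergent along the multisections of $f$. In fact, for any proper $f$, this hypothesis forces $E$ itself to be overconvergent. For a family of curves, one section and one multisection with a general tangent vector are enough. In particular, the cut-by-curves criterion for overconvergence holds on every variety which is proper over a curve.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One expects the cohomology of a smooth and proper family to be as well behaved as its coefficients, and one often finds that the good behaviour of the coefficients can be checked at points. In $p$-adic Hodge theory, for instance, a local system is de Rham once its stalks are \cite{LZ17}. For $p$-adic cohomology in characteristic $p$ the property in question is overconvergence, and the first expectation is Berthelot's conjecture. Lazda \cite{Laz16} proved that if $f:X\to S$ is smooth and projective, and $E$ is an overconvergent $F$-isocrystal on $X$, then Ogus' push-forwards $\mathbf{R}^if_{\mathrm{conv}*}E$ are overconvergent. The conjecture is now known for all smooth and proper morphisms, and without Frobenius structures \cite{Qin26}. All of these results assume that $E$ is overconvergent on the whole of $X$.

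The purpose of this article is to replace that assumption by a pointwise one. Suppose that $S$ is integral, and call the closure of a closed point of the generic fibre a multisection. We show that if $f$ is smooth and proper, and $E$ is a \emph{convergent} $F$-isocrystal which is overconvergent on each multisection, then all the $\mathbf{R}^if_{\mathrm{conv}*}E$ are overconvergent (Corollary \ref{main}). The hypothesis thus concerns subvarieties of relative dimension zero only. The reason is that $E$ is then overconvergent, and this holds for any proper $f$ (Theorem \ref{multi}). For a family of curves we can say which multisections are needed: any one section, together with any one multisection having a general tangent vector at a single point (Theorem \ref{curves}). Taking $S$ to be a curve gives the cut-by-curves conjecture of \cite[\S5]{Ked22} for varieties which are proper over a curve, over any perfect field and with no assumption on ramification (Corollary \ref{cut}).

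The proof runs through a non-abelian push-forward. For a family of curves, the moduli space of connections on the fibres is overconvergent, and $E$ is a convergent section of it, horizontal and fixed by Frobenius. We consider the smallest overconvergent analytic subspace containing this section, and prove that its tangent space has only positive slopes. This is a non-linear version of de Jong's argument with the reverse slope filtration \cite{dJ98}. A general multisection creates no new subobjects of positive slope, so these tangent directions spread out along the fibres, and the minimal slope theorem shows that they are unipotent. What remains is a linear problem, which Kedlaya's full faithfulness theorem solves.

There are three limitations. Frobenius structures are used throughout. The explicit choice of multisections is obtained only in relative dimension one. Finally, when $\dim S\geq 2$ we do not pass from multisections to curves; for $f=\mathrm{id}$ that would be the whole of the cut-by-curves conjecture, which we do not prove.

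\subsection*{Notations and conventions}

We fix a perfect field $k$ of characteristic $p>0$, a complete DVR $\cur{V}$ of mixed characteristic with residue field $k$ and fraction field $K$, and a lift $\sigma$ to $\cur{V}$ of the $q$-power Frobenius. Varieties are separated and of finite type over $k$. An $F$-isocrystal is a convergent one unless we say otherwise. It has \emph{positive slopes} if all of its generic slopes are $>0$. We abbreviate $\mathbf{R}^if_{\mathrm{conv}*}$ to $\mathbf{R}^if_*$. For $f$ smooth and proper this preserves $F$-isocrystals and commutes with base change (\cite{Ogu84}, \cite[\S3]{Laz16}, \cite{Xu19}).

\section{Categories of isocrystals}

Fix a variety $\overline{S}$. Given a variety $Z$ over $\overline{S}$, choose an open immersion $Z\to\overline{Z}$ with $\overline{Z}$ proper over $\overline{S}$. We call an $F$-isocrystal on $Z$ \emph{overconvergent} if it comes from $F\textrm{-}\mathrm{Isoc}^\dagger((Z,\overline{Z})/K)$. This does not depend on $\overline{Z}$, is stable under pull-back, and is local on $\overline{S}$. It does not change if $\overline{S}$ is replaced by a proper $\overline{S}$-variety through which $Z$ maps. When $\overline{S}$ is proper it is the usual notion.

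\begin{theorem}\label{facts} Let $E$ be an $F$-isocrystal on $Z$.
\begin{enumerate}
\item The functor $F\textrm{-}\mathrm{Isoc}^\dagger((Z,\overline{Z})/K)\to F\textrm{-}\mathrm{Isoc}(Z/K)$ is fully faithful.
\item If $g:Z'\to Z$ is proper and surjective and $g^*E$ is overconvergent, then so is $E$.
\item If $Z$ is smooth and $E$ is overconvergent on a dense open subset, then $E$ is overconvergent.
\end{enumerate}
\end{theorem}

Part (1) is due to Kedlaya \cite{Ked04}, and in this generality to Caro \cite[Th\'eor\`eme 2.2.1]{Car11}. Part (2) follows from (1) and proper descent \cite[Proposition 7.3]{Shi07}; see also \cite[Th\'eor\`eme 2.1.3]{Car11}. Part (3) follows from (1) and \cite[Theorem 5.2.1]{Ked07}.

\begin{remark} An $F$-isocrystal over $K$ is an $F$-isocrystal $E$ over $W(k)[1/p]$ together with an action $K\otimes E\to E$. This action is a morphism of $F$-isocrystals, so by (1) it plays no role in the question of overconvergence. From now on we therefore take $\cur{V}=W=W(k)$.
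\end{remark}

\begin{lemma}\label{birat} Let $g:Z'\to Z$ be a dominant, generically finite morphism of integral varieties over $\overline{S}$. If $g^*E$ is overconvergent, then so is $E$.
\end{lemma}

\begin{proof} By \cite{dJ96} there is a smooth alteration of $Z$, a dense open subset of which maps to $Z'$ over $Z$. Now apply (3) and then (2).
\end{proof}

We will also need the minimal slope theorem of Tsuzuki \cite{Tsu23} and D'Addezio \cite[Theorem 4.1.3]{DA23}. It says that, for constant Newton polygons, a convergent subobject of an overconvergent $F$-isocrystal has the same minimal slope as the smallest overconvergent subobject containing it. Overconvergent subobjects extend over smooth points \cite[Proposition 5.3.1]{Ked07}, so we obtain the following.

\begin{theorem}\label{minslope} Let $N$ be an $F$-isocrystal on a smooth and proper curve $C$ over an algebraically closed field. Any subobject with positive slopes of the restriction of $N$ to a dense open subset is contained in a subobject of $N$ on $C$ with positive slopes.
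\end{theorem}

Next we fix notation for overconvergent functions. Suppose that $\overline{S}=\mathrm{Spec}(A/p)$ is connected, with $A$ a $p$-adically complete ring, \'etale over $W\langle t_1,\ldots,t_e\rangle$. Extend $\sigma$ to $A$ by $\sigma(t_i)=t_i^q$. This embeds $A$ into $\tilde{A}=W((A/p)^\perf)$, which is topologically free over $A$ on the monomials $t^\nu$, $\nu\in(\Z[1/p]\cap[0,1))^e$.

Let $h\in A\setminus pA$, and let $B$ be $A\langle y\rangle$ or $\tilde{A}\langle y\rangle$, for a finite and possibly empty set of variables $y$. Write $\widehat{B}_h$ for the $p$-adic completion of $B[1/h]$, and set
$$ \Lambda_N(B)=\Big\{\sum_{j\geq0}(p/h^N)^jb_j \;:\; b_j\in B\Big\}\subset\widehat{B}_h,\qquad B_h^\dagger=\bigcup_N\Lambda_N(B)[1/h]. $$
Since $h$ is not a zero divisor modulo $p$, we have
\begin{equation}\label{strict} \Lambda_N\cap p^j\widehat{B}_h=(p/h^N)^j\Lambda_N. \end{equation}
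Hence $\Lambda_N$ is a closed subring of $\widehat{B}_h$. It follows that substituting elements of $\Lambda_N$ for the variables in an element of $\Lambda_N$ gives an element of $\Lambda_N$. Note also that every element of $pB_h^\dagger$ lies in some $\Lambda_N$.

The ring $A_h^\dagger[1/p]$ consists of the functions on strict neighbourhoods of the tube of $S=\{h\neq0\}$. Shrinking $S$ means replacing $h$ by a multiple, and in the limit we obtain fields
$$ \Gd=\mathrm{colim}_h\,A_h^\dagger[1/p]\;\subset\;\Gamma=\mathrm{colim}_h\,\widehat{A}_h[1/p]. $$
Both are henselian and discretely valued, with residue field $k(S)$.

\section{Push-forwards for families of curves}\label{pf}

Let $f:X\to S$ be a smooth and projective family of geometrically connected curves, with a section $x$.

Let $M$ be an $F$-isocrystal on $X$, and $x_1,\ldots,x_m$ sections of $f$, with $m\geq1$. On each affine object of the convergent site of $S$, consider the module of classes of extensions of $\cur{O}$ by $M$, as relative convergent isocrystals, together with a splitting along each $x_j$. These modules sit in a functorial exact sequence
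$$ 0\to\mathbf{R}^0f_*M\to\bigoplus_jx_j^*M\to H(M;x_1,\ldots,x_m)\to\mathbf{R}^1f_*M\to0. $$
By the five lemma they form an $F$-isocrystal on $S$, compatible with base change.

Apply this to $X\times_SX\to X$, with the section induced by $x$ and the diagonal. We get an $F$-isocrystal $\cur{U}(M)$ on $X$ such that $x'^*\cur{U}(M)=H(M;x,x')$ for any section $x'$, and an exact sequence
\begin{equation}\label{univ} 0\to M\to\cur{U}(M)\to f^*H(M;x)\to0. \end{equation}
A splitting of an extension along the diagonal is just a lift of $1$ to that extension. So, relative to $S$, the pull-back of \eqref{univ} along a section $\tau$ of $H(M;x)$ is the extension which $\tau$ classifies, up to sign.

For the rest of this section, $\overline{S}$ and $S$ are as at the end of the previous one, and we shrink $S$ freely. The stack of curves is smooth, and the valuation ring of $\Gd$ is henselian. So $X$ lifts to a smooth and projective curve $\cur{X}$ over $A_h^\dagger$, and its sections lift too; compare \cite[\S10]{LP17}. By a \emph{relative connection} over a field $\Omega\supset\Gd$ we mean a vector bundle on $\cur{X}_\Omega$ with an $\Omega$-linear connection. By GAGA, an $F$-isocrystal on $X$ has an underlying relative connection over $\Gamma$, and an overconvergent one has an underlying relative connection over $\Gd$.

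\begin{lemma}\label{radius} \begin{enumerate}
\item An absolute integrable connection on $\cur{X}_{A_h^\dagger[1/p]}$ whose completion is convergent is overconvergent.
\item Consider a family of relative connections over $A\langle y\rangle_h^\dagger[1/p]$ which is convergent at a point $y_0$ with coordinates in $\widehat{A}_h$. Fix $\eta<1$. After restricting the family to a small enough polydisc containing $y_0$, its Taylor series converges with radius $\eta$ on a strict neighbourhood.
\end{enumerate}
\end{lemma}

\begin{proof} Work locally on $X$, with a coordinate derivation $\partial$, and put $\partial^{[j]}=\partial^j/j!$ and $\omega=|p|^{1/(p-1)}$. Choose generators $e_i$ of the bundle, and a splitting of the resulting surjection from a free module. Let $G_j$ be the matrix expressing the $\partial^{[j]}e_i$. By the Leibniz rule, the operator norm of $\partial^m$ is at most
$$ |m!|\max_{j\leq m}\|\partial^{[m-j]}\|_{\cur{O}}\,\|G_j\|. $$
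On the tube, and at $y_0$, we have $\|\partial^{[i]}\|_{\cur{O}}\leq1$ and $\|G_j\|=O(\eta'^{-j})$ for every $\eta'<1$. So for a large power $m$ of $p$ the displayed quantity is $<(\omega/\eta)^m$.

This strict inequality involves only finitely many functions $G_j$ and operators $\partial^{[i]}$. It therefore persists on a small polydisc containing $y_0$, and then on a strict neighbourhood. There the spectral norm of $\partial$ is $<\omega/\eta$, and both claims follow.
\end{proof}

Take $\eta>|p|$. The Taylor series then identifies pull-backs along any two maps which agree modulo $p$. So a family as in (2) can be pulled back along Frobenius, by gluing local lifts as in \cite[\S2]{Ber96} and applying GAGA. This operation commutes with specialisation of the family.

Any subspace of the fibre at $x$ of a relative connection \emph{generates} a subconnection, namely the smallest one whose fibre contains it. Its formation commutes with field extensions.

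\begin{lemma}\label{gen} Let $P$ be an $F$-isocrystal on $X$, and $T\subset x^*P$ a subobject. Then the relative connection $Q$ generated by $T$ underlies a subobject of $P$.
\end{lemma}

\begin{proof} Let $\partial$ be a derivation of the base. Local lifts of $\partial$ induce a linear and horizontal map $Q\to P/Q$. Using a lift tangent to $x$, we see that this map kills $T$, so it is zero. Thus $Q$ is a sub-isocrystal. The image of $F^*Q$ in $P$ has the same rank as $Q$, and its fibre contains $T$, so it equals $Q$.
\end{proof}

\begin{lemma}\label{rigid} Let $P$ be an $F$-isocrystal on $X$, $G$ an overconvergent $F$-isocrystal on $S$, and $\epsilon:G\to x^*P$ a morphism whose image generates $P$. Suppose that the pair consisting of the relative connection $P$ and the linear map $\epsilon$ is defined over $\Gd$. Then $P$ is overconvergent.
\end{lemma}

\begin{proof} Extending the relative connection to a derivation of the base, so that the result is integrable and $\epsilon$ is horizontal, is an inhomogeneous linear problem over $\Gd$. It has a solution over $\Gamma$. This solution is unique, because an endomorphism killing the image of $\epsilon$ vanishes. Hence it is defined over $\Gd$, and the resulting connection is overconvergent by Lemma \ref{radius}. In the same way, the Frobenius structure is the unique morphism of relative connections $F^*P\to P$ compatible with $\epsilon$ and the Frobenius of $G$. So it too is defined over $\Gd$.
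\end{proof}

Finally we recall the non-abelian push-forward, following Simpson \cite[\S\S6, 8]{Sim94}; see \cite{Lan14} for general base fields. Connections of rank $r$ on $\cur{X}_{\Gd}$ have a quasi-projective coarse moduli scheme $\MdR$. Its geometric points are the semisimple connections, and a connection is sent to its semisimplification. Connections with a basis of the fibre at $x$ have a fine quasi-projective moduli scheme.

Let $x'$ be a second section, and $G,G'$ overconvergent $F$-isocrystals of rank $r$ on $S$. It follows that there is a fine moduli scheme $\RdR$ over $\Gd$ of connections $V$ with isomorphisms $x^*V\cong G$ and $x'^*V\cong G'$. The derivations $\partial/\partial t_i$ lift to $\RdR$, by the isomonodromy (or non-abelian Gauss--Manin) connection.

An $F$-isocrystal $E$ with $x^*E\cong G$ and $x'^*E\cong G'$ defines a horizontal point of $\RdR(\Gamma)$. A first order deformation of this point is a self-extension of $E$ which is split along $x$ and $x'$. So the tangent space there is the realisation over $\Gamma$ of $H(\End\,E;x,x')$. This identification commutes with pull-backs. It therefore takes the linearisation of the isomonodromy connection to the connection on $H(\End\,E;x,x')$, and the derivative of Frobenius pull-back to its Frobenius structure.

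\section{Versions of the conjecture and previously known results}

Let $f:(X,\overline{X})\to(S,\overline{S})$ be a proper and Cartesian morphism of pairs, and $E$ an $F$-isocrystal on $X$.

\begin{definition} A \emph{multisection} of $f$ is an integral closed subvariety $Y$ of an irreducible component $X_0$ of $X$, such that $Y\to f(X_0)$ is surjective and generically finite.
\end{definition}

The first of the following statements is taken from \cite{Laz16}, and the third from \cite[\S5]{Ked22}. The second is the one that we prove.

\begin{conjectureu}[OF] If $X\to S$ is smooth and $E$ is overconvergent, then each $\mathbf{R}^if_*E$ is overconvergent.
\end{conjectureu}

\begin{conjectureu}[MF] If $X\to S$ is smooth and $E$ is overconvergent on every multisection, then each $\mathbf{R}^if_*E$ is overconvergent.
\end{conjectureu}

\begin{conjectureu}[Cut-by-curves] If $E$ is overconvergent on every curve in $X$, then $E$ is overconvergent.
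\end{conjectureu}

Clearly MF implies OF. Berthelot \cite{Ber86} treated liftable morphisms with constant coefficients. Shiho \cite{Shi07} and Caro \cite{Car15} proved versions of the conjecture with coefficients, and Lazda \cite[\S6]{Laz16} deduced OF for projective morphisms from Caro's work. Ertl and Vezzani \cite{EV24} proved Berthelot's original statement. Qin \cite{Qin26} proved it for arbitrary overconvergent isocrystals, and reports an independent proof by D'Addezio.

Shiho \cite{Shi10} proved a cut-by-curves criterion for uncountable $k$, assuming that the module with connection is already defined on a strict neighbourhood. Grubb, Kedlaya and Upton \cite{GKU22} proved one for finite $k$, assuming that a single dominant morphism makes $E$ tame on all curves. We use neither result.

\section{Overconvergent relations between convergent functions}

Let $z\in\Gamma^n$. A \emph{chart} at $z$ is a substitution $Y=c+p^ay$, with $c\in(\Gd)^n$, such that $z=c+p^ay_z$ with $y_z\equiv0$ modulo $p$. A \emph{germ} at $z$ is an element of $A\langle y\rangle_h^\dagger[1/p]$, for some chart and some $h$, taken up to refining the chart and shrinking $S$. A germ $g$ has a value $g(z)\in\Gamma$, and partial derivatives with respect to the $Y_i$.

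Germs can be composed. Indeed, after refining the chart, a germ is congruent to a constant modulo any given power of $p$, and we may substitute elements of $pA\langle y\rangle_h^\dagger$ into an overconvergent series. In particular a germ with non-zero value is invertible.

We say that $z$ is \emph{free} if no non-zero germ vanishes at $z$. The germs at $z$ then form a subfield of $\Gamma$ containing $\Gd$. The derivations $\partial/\partial Y_i$ act on this subfield, and their common kernel is $\Gd$.

\begin{lemma}\label{free} \begin{enumerate}
\item For any $z\in\Gamma^n$, some of the coordinates of $z$ form a free point $z'\in\Gamma^m$, such that every coordinate of $z$ is the value of a germ at $z'$.
\item If $z$ is free, then no non-zero germ with coefficients in $\tilde{A}$ in place of $A$ vanishes at $z$. Moreover $\sigma z$ is free.
\end{enumerate}
\end{lemma}

\begin{proof} The inverse function theorem holds for germs. After refining the chart and making an affine change of variables over $\Gd$, a germ of a map with invertible Jacobian becomes $w=y+p\varepsilon(y)$, with $p\varepsilon$ in some $\Lambda_N$. The iteration $y\mapsto w-p\varepsilon(y)$ then converges in $\Lambda_N(A\langle w\rangle)$.

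For (1), choose as many germs $g_j$ as possible which vanish at $z$ and have independent differentials there. Complete them to a system of local coordinates using some of the $Y_i$, and let $z'$ be the value of these $Y_i$. By the inverse function theorem, $z$ is the value of a germ at $z'$. If a germ vanishes at $z'$, then so do its first derivatives, by maximality. So all of its derivatives vanish at $z'$, and it is zero.

For (2), write such a germ as $g=\sum_\nu t^\nu g_\nu$, where the $g_\nu$ are germs with coefficients in $A$. Then $g(z)=\sum_\nu t^\nu g_\nu(z)$. If this is zero then every $g_\nu(z)$ is zero, and so $g=0$. The last claim follows by applying $\sigma^{-1}$ to the coefficients of a germ at $\sigma z$.
\end{proof}

The next result is the key to the whole article. Its model in the linear case is de Jong's use of the reverse slope filtration \cite{dJ98}, which we replace by an invariant manifold.

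\begin{proposition}\label{slopes} Let $z\in\Gamma^m$ be free. Suppose that $z=\Phi(\sigma z)$, where $\Phi$ is an $m$-tuple of germs at $\sigma z$ with invertible Jacobian. Then all slopes of the $\sigma$-linear operator $d\Phi(\sigma z)\circ\sigma$ on $\Gamma^m$ are positive.
\end{proposition}

\begin{proof} Suppose that some slope is $\leq0$. We will construct a relation satisfied by $z$.

Iterating $\Phi$ and replacing $\sigma$ by a power, we may assume that the slopes are integers. Over $W(k(S)^\perf)[1/p]$ there is then a basis in which the operator has a block diagonal matrix $\mathrm{diag}(J^{-1},J')$, with $J$ integral and of non-zero size, and $J'\equiv0$ modulo $p$. Approximate $J$, $J'$ and the matrix $D$ of this basis by matrices over $\tilde{A}_h^\dagger[1/p]$. Introduce coordinates $(u,v)$ by
$$ Y=c+p^aD(u,v), $$
where first $a$ is taken large, and then $c\in(\Gd)^m$ is taken close to $z$. The coordinates $(u_0,v_0)$ of $z$ are divisible by $p$. In these coordinates, and their $\sigma$-twists on the source, $\Phi$ is an overconvergent series congruent to $(J^{-1}u,J'v)$ modulo $p$. The equation $z=\Phi(\sigma z)$ therefore becomes
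\begin{equation}\label{fix} \sigma u_0=Ju_0+p\alpha(\sigma u_0,\sigma v_0),\qquad v_0=p\beta(\sigma u_0,\sigma v_0), \end{equation}
where $\alpha$ and $\beta$ have entries in $\tilde{A}\langle u,v\rangle_h^\dagger$.

Let $w$ be a set of variables of the same size as $v$, and put $B=\tilde{A}\langle w\rangle$. Let $\Sigma$ be the set of vectors $\Theta$ with entries in $p\widehat{B}_h$ such that $\Theta(\sigma v_0)=\sigma u_0$. It is non-empty and $p$-adically complete. Define
$$ \cur{F}(\Theta)=J\,\Theta^{\sigma^{-1}}\big(p\beta(\Theta(w),w)\big)+p\alpha(\Theta(w),w), $$
where $\sigma^{-1}$ acts on coefficients. By \eqref{fix}, $\cur{F}$ preserves $\Sigma$.

If $\Theta,\Theta'\in\Sigma$ agree modulo $p^j$, then $(\Theta-\Theta')^{\sigma^{-1}}$ is divisible by $p^j$ and vanishes at $v_0\equiv0$. Its value at $p\beta$ is therefore divisible by $p^{j+1}$. So $\cur{F}$ is a contraction of $\Sigma$; let $\Theta$ be its fixed point.

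We claim that $\Theta$ is overconvergent. Replace $h$ by the Teichm\"uller lift of its reduction. This does not change $B_h^\dagger$, and it gives $\sigma(h)=h^q$. Choose $N_0$ such that $p\alpha$, $p\beta$ and $h^{N_0}J$ have entries in $\Lambda_{N_0}$. Put $N=2N_0$ and $I=(p/h^N)\Lambda_N(B)$. Since $N_0+N/q\leq N$, the formula for $\cur{F}$ and \eqref{strict} show that $\cur{F}$ preserves the vectors with entries in $I$.

Suppose inductively that $\Theta=\Theta_j+p^j\Delta$, where $\Theta_j$ has entries in $I$; we start with $\Theta_1=0$. The equation $\Theta=\cur{F}(\Theta)$ gives
$$ p^j\Delta\equiv\big(\cur{F}(\Theta_j)-\Theta_j\big)+p^jJ\sigma^{-1}(\Delta(0))\pmod{p^{j+1}}. $$
The term in brackets lies in $\Lambda_N$ and is divisible by $p^j$. By \eqref{strict} we get, modulo $p$,
\begin{equation}\label{digit} \Delta=b+J\Delta(0)^{1/q}, \end{equation}
where $h^{Nj}b$ has entries in $(A/p)^\perf[w]$.

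Let $\mathrm{ord}$ be the valuation of a prime divisor on $\overline{S}$, and $\mu$ the least valuation of an entry of $\Delta(0)$ modulo $p$. Setting $w=0$ in \eqref{digit} gives
$$ \mu\geq\min\big(-Nj\,\mathrm{ord}(h),\;\mu/q-N_0\,\mathrm{ord}(h)\big). $$
As $N_0q/(q-1)\leq N$, this implies $\mu\geq-Nj\,\mathrm{ord}(h)$. Since $\overline{S}$ is normal, $h^{Nj}\Delta(0)$ has entries in $(A/p)^\perf$ modulo $p$. By \eqref{digit} again, $h^{Nj}\Delta$ has entries in $(A/p)^\perf[w]$ modulo $p$. Lifting them produces $\Theta_{j+1}$. As $\Lambda_N$ is closed, $\Theta$ has entries in $\Lambda_N$, and the claim is proved.

Any entry of $u-\Theta^{\sigma^{-1}}(v)$ is now a non-zero germ with coefficients in $\tilde{A}$ which vanishes at $z$. This contradicts Lemma \ref{free}(2).
\end{proof}

\section{Subobjects with positive slopes}

We now show that restricting to a subvariety with a general tangent vector creates no new subobjects with positive slopes.

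Let $U$ be a smooth, connected, affine variety with \'etale coordinates $t$, and use the Frobenius lift $t\mapsto t^q$. Let $N$ be an $F$-isocrystal on $U$ with constant Newton polygon. Assume that it comes from a locally free crystal, which we use to define norms. All of this can be arranged by shrinking $U$. We also replace Frobenius $\varphi$ by a power so as to make the slopes integral; this does not affect whether non-zero subobjects with positive slopes exist.

Fix $\xi\in U(\bar{k})$. Put $\breve{W}=W(\bar{k})$ and $V_s=N_\xi^{\varphi=p^s}$, a finite dimensional $\Q_q$-vector space. Each $v\in V_s$ extends to a horizontal section $v(y)$ of $N$ on the residue polydisc of $\xi$, where $y$ denotes coordinates centred at the Teichm\"uller point.

\begin{lemma}\label{bounded} \begin{enumerate}
\item $N$ has a non-zero subobject with positive slopes on some dense open subset if and only if $v(y)$ is bounded for some $s>0$ and some non-zero $v\in V_s$.
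\item There is a constant $c\geq1$ with the following property. Let $Y\to U$ be a morphism from a smooth variety, with a $\bar{k}$-point above $\xi$, and let $v\in V_s$. If the pull-back of $v(y)$ to the residue polydisc of this point is bounded, then it is bounded by $c\|v\|$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $R$ be the ring of functions on the universal pro-finite \'etale cover of $(U,\xi)$, and $\cur{R}\subset W(R^\perf)$ its $p$-adically complete lift. By \cite{Kat79} (see also \cite[\S4]{Ked22}), $N$ has a slope filtration, its graded pieces become constant over $\cur{R}$, and it splits over $W(R^\perf)$.

Thus each $v\in V_s$ extends to a section $\tilde{v}$ over $W(R^\perf)$ with $\varphi\tilde{v}=p^s\tilde{v}$. For any $R$-algebra $R'$ which is a domain, these are the only solutions of this equation over $W(R'^\perf)$. Choose $c$ such that $\|\tilde{v}\|\leq c\|v\|$ for all $s$ and all $v\in V_s$.

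Write $\tilde{v}=\sum_\nu t^\nu v_\nu$ with $v_\nu\in N\otimes\cur{R}$. Say that $v$ \emph{descends} if $v_\nu=0$ for $\nu\neq0$ and $v_0$ is horizontal. This can be checked after embedding $R$ into any regular domain having $t$ as a $p$-basis. Two such domains are $\bar{k}[[y]]$ and the analogue of $R$ for a dense open subset of $U$.

If $v(y)$ is bounded, then it solves $\varphi=p^s$ over $\breve{W}[[y]][1/p]$, so it equals $\tilde{v}$ and $v$ descends. Conversely, if $v$ descends then $v(y)=\tilde{v}$ is bounded by $\|\tilde{v}\|$. Since $\tilde{v}$ is compatible with pull-back, applying this on $Y$ proves (2).

The vectors which descend form a $\pi_1(U,\xi)$-subrepresentation of $V_s$. By Galois descent they give a subobject of $N$ of slope $s$. Conversely, a non-zero subobject with positive slopes on a dense open subset contains, after shrinking, an isoclinic one of some slope $s>0$. Over the universal cover this is spanned by horizontal solutions of $\varphi=p^s$. These are of the form $\tilde{v}$, and then $v$ descends. This proves (1).
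\end{proof}

\begin{proposition}\label{general} Let $N$ be an $F$-isocrystal on a smooth connected variety $X$. There are a dense open $U\subset X$, a subobject $N_+\subset N|_U$ with positive slopes, and for each $\xi\in U(\bar{k})$ a dense open set $O_\xi$ of tangent vectors at $\xi$, with the following property.

Let $Y\to U$ be a morphism from a smooth connected variety, such that some tangent vector of $Y$ maps into some $O_\xi$. Let $Y'\to Y$ be dominant and generically finite, with $Y'$ smooth and connected. Then every subobject of $N|_{Y'}$ with positive slopes is contained in $N_+|_{Y'}$.
\end{proposition}

\begin{proof} Among the subobjects with positive slopes on dense open subsets, choose $N_+$ of maximal rank. Replacing $N$ by $N/N_+$, we may assume that there are no non-zero ones, and that we are in the situation of Lemma \ref{bounded}. We must show that there are none on $Y'$. By Galois descent, and the invariance of $F$-isocrystals under radicial covers, it is enough to treat dense open subsets of $Y$.

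Let $s>0$, and let $v\in V_s$ satisfy $\|v\|=1$. Write $v(y)=\sum_jv_j(y)$ with $v_j$ homogeneous of degree $j$, using a basis of the crystal. By Lemma \ref{bounded}(1) there is a least $j$ with $\|v_j\|>c$. Rescaling $v_j$ to have norm $1$ and reducing modulo $p$ gives a non-zero vector $\bar{v}_j$ of homogeneous polynomials on the tangent space at $\xi$.

Both $j$ and $\bar{v}_j$ are locally constant in $v$. The unit sphere of $V_s$ is compact, so only finitely many $\bar{v}_j$ occur. Let $O_\xi$ be the set on which none of them vanishes.

Choose a formal arc in $Y$ whose tangent vector maps into $O_\xi$. Lift it to $\breve{W}[[u]]$, and write $y=\gamma(u)$ for its image, with $\gamma(0)=0$. The coefficient of $u^j$ in $v(\gamma(u))$ is $v_j(\gamma'(0))$ plus terms of norm $\leq c$, so it has norm $>c$. By Lemma \ref{bounded}(2), $v(y)$ is unbounded on the residue polydisc of $Y$. This holds for every $v$, so Lemma \ref{bounded}(1), applied to $Y$, completes the proof.
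\end{proof}

\section{Main results}

We begin with two lemmas in the local situation of \S\ref{pf}, and we continue to shrink $S$ freely.

\begin{lemma}\label{constituents} Let $E$ be an $F$-isocrystal on $X$, and $x,x'$ sections such that $x^*E$ and $x'^*E$ are overconvergent. Let $N_+$ be a subobject with positive slopes of $N=\cur{U}(\End\,E)$, on an open subset containing $x'(S)$. Assume that, over every dense open subset of $S$, each subobject of $x'^*N$ with positive slopes lies in $x'^*N_+$. Then the point $[E]\in\MdR(\Gamma)$ belongs to $\MdR(\Gd)$.
\end{lemma}

\begin{proof} Let $G,G'$ be the overconvergent extensions of $x^*E,x'^*E$, and let $z\in\RdR(\Gamma)$ be the point defined by $E$. Embed an affine neighbourhood of $z$ in affine space and apply Lemma \ref{free}(1). We get a free point $z'\in\Gamma^m$ such that $z\in\RdR(L)$, where $L\subset\Gamma$ is the field of germs at $z'$. The derivations $\tau_i=\partial/\partial Y_i$ of $L$ give linearly independent tangent vectors $\tau_i(z)$. Let
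$$ T\subset H(\End\,E;x,x')=x'^*N $$
be their span over $\Gamma$. We first show that $T$ is a subobject with positive slopes.

Let $\partial=\partial/\partial t_j$. Since $z$ is horizontal, each $\partial z'_l$ is the value at $z$ of a regular function on our neighbourhood, so it lies in $L$. By the chain rule, $\partial$ preserves $L$, and
$$ [\partial,\tau_i]=-\sum_l\tau_i(\partial z'_l)\,\tau_l. $$
The linearised connection sends $\tau_i(z)$ to $[\partial,\tau_i](z)$. So $T$ is stable under the connection.

The point $z\in\RdR(L)$ is a family of connections over a chart at $z'$, whose value at $z'$ is $E$. Twist this family by $\sigma$, refine the chart, and pull back along the relative Frobenius, as Lemma \ref{radius} allows. The Frobenius structures of $G$ and $G'$ identify the fibres of the new family along $x$ and $x'$ with $G$ and $G'$. We obtain a point of $\RdR$ with values in the germs at $\sigma z'$. Its value at $\sigma z'$ is $z$, by the Frobenius structure of $E$.

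Let $\Phi$ consist of those coordinates of this point which correspond to $z'$, so that $z'=\Phi(\sigma z')$. Our point and the composite $z\circ\Phi$ have the same value at $\sigma z'$. They are therefore equal, because $\sigma z'$ is free. Differentiating, we find that $T$ is stable under Frobenius, which acts on it with matrix $d\Phi(\sigma z')$. This matrix is invertible, as $x'^*N$ is an $F$-isocrystal. By Proposition \ref{slopes}, $T$ has positive slopes. Hence $T\subset x'^*N_+$.

Now pass to the geometric generic fibre $C$ of $f$. This amounts to extending scalars to $\Omega=W(\overline{k(S)})[1/p]$. By Theorem \ref{minslope}, $N_+$ is contained in a subobject $N'\subset N|_C$ with positive slopes. Using \eqref{univ}, let $\mathfrak{n}\subset\End\,E|_C$ be the non-unital subalgebra generated by $N'\cap\End\,E$. It is nilpotent, because the slopes of the $j$-th tensor power of $N'\cap\End\,E$ tend to infinity with $j$.

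Let $\tau\in T$, with image $\tau_0$ in $H(\End\,E;x)$. The image of $N'$ in the trivial connection $f^*H(\End\,E;x)$ contains $\tau_0$ at $x'$, and hence everywhere. The inverse image of $\tau_0$ in $N'$ shows that the class of $\tau$ in $H^1(C,\End\,E)$ comes from $H^1(C,\mathfrak{n})$.

So the first order deformation of $E$ defined by $\tau$ has a filtration lifting $(\mathfrak{n}^jE)_j$, whose graded pieces are trivial deformations. By the Rees construction, a filtered family and its associated graded define the same morphism to $\MdR$. Thus $\tau$ maps to zero in the tangent space of $\MdR$. For each regular function $g$ on $\MdR$ near $[E]$, the element $g([E])\in L$ is then killed by all the $\tau_i$, so it lies in $\Gd$.
\end{proof}

The second lemma is linear. Its proof uses iterated universal extensions, as in the construction of unipotent fundamental groups; compare \cite{Laz15}.

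\begin{lemma}\label{extensions} Let $E$ be an $F$-isocrystal on $X$ such that $x^*E$ is overconvergent and $[E]\in\MdR(\Gd)$. Then $E$ is overconvergent.
\end{lemma}

\begin{proof} For a relative connection $V$, let $\Pi(V)\subset(x^*V)^\vee\otimes V$ be the subconnection generated by the identity of $x^*V$. Its fibre at $x$ is a subalgebra of $\End(x^*V)$. Taking fibres identifies the subquotients of powers of $V$ with the finite modules over this algebra, and for every such subquotient $V'$, evaluation at the identity gives
\begin{equation}\label{rep} \Hom(\Pi(V),V')\cong x^*V'; \end{equation}
see \cite[Lemmas 2.12, 2.13]{DM82}. If $V$ is an $F$-isocrystal then so is $\Pi(V)$, by Lemma \ref{gen}.

The radical of the algebra $x^*\Pi(E)$ is the kernel of the trace form, so it is a sub-$F$-isocrystal. Let $P_0$ be the quotient of $\Pi(E)$ by the subobject which it generates. Over $\overline{\Gamma}$ we have
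$$ P_0=\bigoplus_Q(x^*Q)^\vee\otimes Q, $$
where $Q$ runs through the distinct simple constituents of $E$. By hypothesis these are defined over an algebraic closure of $\Gd$, and form a Galois-stable set. Together with its canonical generating vector at $x$, the connection $P_0$ has no non-trivial automorphisms. It therefore descends to $\Gd$ as a relative connection.

We claim that there is an $F$-isocrystal $P$, defined over $\Gd$ as a relative connection, such that the relative connection $E$ is a quotient of a power of $P$. We prove this for all relative quotients $E'$ of $E$, by induction on the length. Take an exact sequence
$$ 0\to Q\to E'\to E''\to0 $$
of relative connections over $\Gamma$, with $Q$ simple, and suppose that $P$ works for $E''$. Note that $Q$ is a direct summand of $P_0$.

Put $H=H(P^\vee\otimes P_0;x)$. By adjunction, \eqref{univ} gives an extension of $F$-isocrystals
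$$ 0\to P_0\otimes f^*H^\vee\to P^+\to P\to0. $$
As an extension of relative connections, its class is the surjection $H\to\Ext^1(P,P_0)$. Since $\Ext^1$ commutes with field extensions, a suitable basis of $H$ shows that the relative connection $P^+$ is defined over $\Gd$. Every class in $\Ext^1(P,Q)$ dies on $P^+$, so every map $P\to E''$ lifts to a map $P^+\to E'$. Thus $P^+\oplus P_0$ works for $E'$, and the claim follows.

By Lemma \ref{rigid}, with $G=\cur{O}$, the $F$-isocrystal $\Pi=\Pi(P)$ is overconvergent. By \eqref{rep}, the morphism of $F$-isocrystals $\mathbf{R}^0f_*(\Pi^\vee\otimes E)\to x^*E$ is an isomorphism. We therefore get a surjection of $F$-isocrystals
$$ \mu:\Pi\otimes f^*x^*E\to E. $$
Both the source and the target of $x^*\mu$ are overconvergent, so $x^*\mu$ is defined over $\Gd$ by Theorem \ref{facts}(1). The kernel of $\mu$ is generated by its fibre at $x$, so it is defined over $\Gd$ as well. Hence so is $E$, compatibly with the overconvergent structure on $x^*E$. Lemma \ref{rigid} completes the proof.
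\end{proof}

We now return to an arbitrary pair $(S,\overline{S})$.

\begin{theorem}\label{curves} Let $S$ be smooth and connected, and let $f:X\to S$ be a smooth and projective family of geometrically connected curves, with a section $x$. Let $E$ be an $F$-isocrystal on $X$ such that $x^*E$ is overconvergent. There are a dense open $U\subset X$, and for each $\xi\in U(\bar{k})$ a dense open set $O_\xi$ of tangent vectors at $\xi$, with the following property.

Let $Y\to U$ be a morphism from a smooth connected variety, dominant and generically finite over $S$, such that some tangent vector of $Y$ maps into some $O_\xi$. If $E|_Y$ is overconvergent, then so is $E$.
\end{theorem}

\begin{proof} Take $U$ and $O_\xi$ from Proposition \ref{general}, applied to $N=\cur{U}(\End\,E)$. Choose a smooth alteration of the closure of $S$ in $\overline{S}$ whose function field contains $k(Y)$. By Lemma \ref{birat} we may base change to it, and shrink $S$. The formation of $N$ commutes with this base change, and $Y$ now gives a section $x'$. The question is local on $\overline{S}$, so we may assume that we are in the local situation of \S\ref{pf}. By Proposition \ref{general} the hypotheses of Lemma \ref{constituents} hold, and we conclude by Lemma \ref{extensions}.
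\end{proof}

\begin{theorem}\label{multi} Let $f:(X,\overline{X})\to(S,\overline{S})$ be any proper and Cartesian morphism of pairs. A convergent $F$-isocrystal $E$ on $X$ is overconvergent if and only if its restriction to every multisection of $f$ is overconvergent.
\end{theorem}

\begin{proof} Only sufficiency needs proof. By Theorem \ref{facts}(2) we may assume that $X$ and $S$ are integral and that $f$ is surjective. If $\dim S=0$ there is nothing to prove. Otherwise we use induction on $d=\dim X-\dim S$. If $d=0$ then $X$ is itself a multisection.

If $d>0$, then $k(X)$ is the function field of a curve over $k(\P^{d-1}_S)$. After a finite extension of the latter field, a component of the normalised curve becomes smooth and geometrically connected, and acquires a rational point. Spreading out, we get a family $X'\to S'$ with a section $x$, as in Theorem \ref{curves}, where $S'$ is generically finite over $\P^{d-1}_S$. Since $X$ is proper over $S$, after shrinking $S'$ we have a dominant and generically finite $S$-morphism $X'\to X$. We regard $S'$ as an open subset of a proper $\overline{S}$-variety.

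The closure in $X$ of the image of $x(S')$ surjects onto $S$ and has dimension $<\dim X$. Its multisections are multisections of $f$. By induction $E$ is overconvergent on it, so $x^*E$ is overconvergent, and Theorem \ref{curves} applies to $X'\to S'$.

Choose $\xi$, and a vector in $O_\xi$ which is not tangent to the fibre. Over a finite extension of $k$, choose a smooth, connected, locally closed hypersurface $Y\subset U$ which is tangent to this vector and \'etale over $S'$. By induction again, applied to the closure of the image of $Y$ in $X$, the restriction $E|_Y$ is overconvergent. So $E|_{X'}$ is overconvergent, and hence so is $E$, by Lemma \ref{birat}.
\end{proof}

\begin{corollary}\label{main} Conjecture MF holds. That is, let $f:(X,\overline{X})\to(S,\overline{S})$ be a proper and Cartesian morphism of pairs with $X\to S$ smooth, and let $E$ be a convergent $F$-isocrystal on $X$ which is overconvergent on every multisection. Then $\mathbf{R}^if_{\mathrm{conv}*}E$ is overconvergent along $\overline{S}\setminus S$ for all $i$.
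\end{corollary}

\begin{proof} By Theorem \ref{multi}, $E$ is overconvergent. If $X\to S$ is projective we conclude by \cite[\S6]{Laz16}. For completeness we recall how the proper case reduces to this one.

By Theorem \ref{facts}(2), Lemma \ref{birat} and base change, we may assume that $S$ is integral and replace it by any generically finite cover. So we may assume that the fibres of $f$ are geometrically connected of dimension $d$. By \cite{dJ96} we may also assume that there is a surjection $g:X'\to X$, where $f':X'\to S$ is smooth and projective with geometrically connected fibres of dimension $d$.

Identify $\mathbf{R}^{2d}f_*\cur{O}$ with $\mathbf{R}^{2d}f'_*\cur{O}$ via $g^*$. The cup product pairings into this object are perfect, by Poincar\'e duality on the fibres \cite{Ked06}. The transpose of $g^*$ on $\mathbf{R}^{2d-i}f_*E^\vee$ is then a retraction of $g^*:\mathbf{R}^if_*E\to\mathbf{R}^if'_*g^*E$. The target is overconvergent by the projective case, and hence so are its direct summands, by Theorem \ref{facts}(1).
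\end{proof}

\begin{corollary}\label{cut} Let $f:(X,\overline{X})\to(S,\overline{S})$ be proper and Cartesian, and let $E$ be a convergent $F$-isocrystal which is overconvergent on every curve in $X$.
\begin{enumerate}
\item If $S$ is a curve, then $E$ is overconvergent.
\item If $X\to S$ is smooth, then each $\mathbf{R}^if_{\mathrm{conv}*}E$ is overconvergent on every curve in $S$.
\end{enumerate}
\end{corollary}

\begin{proof} Over a curve, every multisection is a curve or a point, so (1) follows from Theorem \ref{multi}. For (2), base change to a curve in $S$ and apply Corollary \ref{main}.
\end{proof}

\end{document}
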